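# A Wiener-type test for singular points of axisymmetric Navier–Stokes flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seregin proved that the scaled energies of an axisymmetric suitable weak solution are unbounded at a singular point. We prove that a singular point satisfies
$$\int_0^1e^{-N\Lambda(R)}\,\frac{dR}{R}<\infty ,$$
where $\Lambda(R)$ is a Reynolds number that can be bounded using the axial velocity alone. Hence the scaled energy of this one component tends to infinity along every sequence of scales. The test also raises the small exponent in Lei and Ren's double-logarithmic criterion to any $\mu<1$, and to $\mu=1$ with a small constant. An example shows that these rates are the threshold for continuity in the linear swirl equation.

## 1. Introduction

Let $B_R$ be the ball of radius $R$ about $0\in\mathbb R^3$, and let $Q_R=B_R\times(-R^2,0)$. Let $(u,p)$ be an axisymmetric suitable weak solution in $Q_2$ of
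$$\partial_tu+u\cdot\nabla u-\Delta u+\nabla p=0,\qquad \operatorname{div}u=0 .$$
Thus $u\in L^\infty_tL^2_x\cap L^2_tH^1_x$, $p\in L^{3/2}$, and the local energy inequality holds. A point is *regular* if $u$ is bounded in a backward parabolic cylinder with that vertex, and *singular* otherwise.

In cylindrical coordinates write
$$u=b+u_\theta e_\theta,\qquad b=u_re_r+u_ze_z,\qquad \omega=\operatorname{curl}u,\qquad \Gamma=ru_\theta .$$
Define
$$A(R)=\operatorname*{ess\,sup}_{-R^2<t<0}\frac1R\int_{B_R}|u|^2,\qquad C(R)=\frac1{R^2}\int_{Q_R}|u|^3,\qquad E(R)=\frac1R\int_{Q_R}|\nabla u|^2 .$$
Define $A_z$, $C_b$, $E_\theta$ in the same way, with integrands $u_z^2$, $|b|^3$, $\omega_\theta^2$ respectively. Then $A_z\le A$, $C_b\le C$ and $E_\theta\le2E$. Put $L(R)=\log\log(1/R)$. The letters $N$ and $c$ denote large and small positive absolute constants.

### Previous results

Seregin [1] proved that the origin is regular if one of $A,C,E$ has a finite upper limit as $R\to0$. Pan [2], Seregin [3] and Chen–Tsai–Zhang [4] allowed growth by a small power of $L$, assumed uniformly along the axis. For example, the swirl estimate in [4] requires $A\lesssim L^\beta$ with $\beta<1/8$.

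The strongest one-point result I know is due to Lei and Ren [5, Theorem D]. For an unspecified absolute $\mu>0$,
$$\limsup_{R\to0}E(R)/L(R)^\mu<\infty\quad\Longrightarrow\quad\text{the origin is regular.}\tag{1.1}$$
It rests on a small-swirl criterion whose threshold depends on the pressure. Palasek [6] recently improved that threshold.

Ożański and Palasek [7] showed that, along a sequence of times approaching blow-up, $\|u(t)\|_{L^{3,\infty}}$ exceeds a small power of $\log\log(1/|t|)$. A critical pointwise criterion for $u_z$ appears in [8], and [4] remarks that its criteria have one-component variants. The recent criteria of Zhang [9] and Constantin–Ignatova–Vicol [10] assume pointwise bounds on $u_r$, or on $u$ and $\nabla^2u$. They are not comparable with ours.

### New results

**Definition.** The Reynolds number $\Lambda(R)$ is the infimum of all $\lambda\ge1$ for which at least one of the following holds:

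**(a)** $C_b(R)\le\lambda^2$.

**(b)** For every interval $I\subset(-R^2,0)$ of length $R^2/\lambda$,
$$\frac1{R^2}\int_I\Big(\frac1R\int_{B_R}u_z^2\,dx\Big)^5dt\le\lambda^9 .$$

Each condition persists when $\lambda$ increases. If it holds for $(R,\lambda)$, it holds for $(\sigma R,\lambda/\sigma)$ when $0<\sigma\le1$. Hence $R\Lambda(R)$ is nondecreasing. Also
$$\Lambda(R)\le\max\Big\{1,\ \sqrt{\min\{A_z(R),C_b(R)\}}\Big\}.\tag{1.2}$$

**Theorem 1.** There is an absolute constant $N_0$ such that, if the origin is singular, then
$$\int_0^1e^{-N_0\Lambda(R)}\,\frac{dR}R\le N_0\log\big(2+\|\Gamma\|_{L^\infty(Q_1)}\big)<\infty .$$

**Corollary 2.** There is an absolute $c_0>0$ such that the following hold if the origin is singular.

1. $\displaystyle\lim_{R\to0}A_z(R)=\lim_{R\to0}C_b(R)=\infty$.
2. $\min\{A_z(R),C_b(R)\}\ge c_0L(R)^2$ outside a set of radii of logarithmic density zero. The exceptional radii in $(\rho,e^{-e})$ have $dR/R$-measure $O(\sqrt{\log(1/\rho)})$.
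3. $\displaystyle\limsup_{R\to0}E_\theta(R)/L(R)\ge c_0$.
4. $\displaystyle\operatorname*{ess\,lim\,sup}_{t\uparrow0}\|u_z(t)\|_{L^{3,\infty}(B_1)}/\log\log(1/|t|)\ge c_0$.

Parts 1 and 3 contain Seregin's theorem. By part 1, regularity follows from a bound on one velocity component, at one point, along an arbitrarily sparse sequence of scales. No smallness and no scaled pressure bound are needed. Part 3 gives (1.1) for every $\mu<1$, using one vorticity component.

The swirl satisfies
$$\partial_t\Gamma+b\cdot\nabla\Gamma=\Delta\Gamma-\frac2r\partial_r\Gamma\qquad(r>0).\tag{1.3}$$
The exponents in Corollary 2 are optimal for this equation.

**Theorem 3.** There are a divergence-free axisymmetric meridional field $b$ and a bounded solution $\Gamma$ of (1.3), both smooth on $\mathbb R^3\times(t_0,0)$ for some $t_0<0$, with the following properties.

- For small $R$, the quantities formed from $b$ satisfy $A+C\le NL^2$ and $E\le NL$.
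- For small $|t|$, $\|b(t)\|_{L^3}\le N\log\log(1/|t|)$.
- $\Gamma$ vanishes on the axis, but $\sup_{Q_R}\Gamma\ge1/2$ for all small $R$.

This example is not claimed to solve the Navier–Stokes equations. Lei and Ren ask whether (1.1) holds with $\log(1/R)$ in place of $L^\mu$. We do not settle that question. Theorem 3 shows that it cannot be settled by deducing continuity of $\Gamma$ from (1.3) and these bounds alone.

The proof of Theorem 1 has two main new ingredients. The first is a decay factor $1-e^{-N\Lambda}$ for the swirl, with exponent linear in $\Lambda$ (Section 3). The second is a small-swirl criterion at a single scale that does not involve the pressure (Section 5).

## 2. Preliminaries

We use three known facts.

**(F1)** The singular set $\Sigma$ is relatively closed in $B_2\times(-4,0]$ and has zero one-dimensional parabolic Hausdorff measure. Off $\Sigma$, the velocity and all its spatial derivatives are locally Hölder continuous ([11]; see [1, §2]). Hence $\Sigma$ lies on the axis, and its projections to the $z$-axis and the $t$-axis are null sets.

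**(F2)** $\Gamma\in L^\infty(Q_\rho)$ for $\rho<2$ ([1, §2]; [4, Lemma 2.1]).

**(F3)** A point about which $A(R)\to0$ is regular ([12]; [1, Proposition 1.4]).

We also use the standard *absorption lemma*. If $Y\ge0$ is bounded and
$$Y(\rho)\le\tfrac12Y(\rho')+M(\rho'-\rho)^{-m}\qquad(\rho_0\le\rho<\rho'\le\rho_1),$$
then $Y(\rho_0)\le N_mM(\rho_1-\rho_0)^{-m}$.

Put $V=u_\theta/r$ and $W=u_r/r$. Pointwise,
$$|V|,\ |W|,\ |\nabla b|\le|\nabla u|,\qquad|\nabla\Gamma|\le2r|\nabla u|,\qquad u_\theta^2=\Gamma V.\tag{2.1}$$

Define the stream function and vector potential by
$$\chi=\frac1r\int_0^ru_z(s,z,t)\,s\,ds,\qquad\Psi=\chi e_\theta .$$
Then $\operatorname{curl}\Psi=b$ and $-\Delta\Psi=\operatorname{curl}b$. Write $x=(x',z)$ and $\nabla'=\nabla_{x'}$. We have
$$\chi/r=\int_0^1u_z(sx',z,t)\,s\,ds,\qquad\partial_r\chi=u_z-\chi/r,\qquad\partial_z\chi=-u_r .$$
Minkowski's inequality therefore gives, on $B_\rho$ with $\rho\le1$ and for $q=2,3$,
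$$\|\Psi\|_q+\|\nabla'\Psi\|_q\le N\|u_z\|_q,\qquad\|\nabla\Psi\|_q\le N\|b\|_q.\tag{2.2}$$
By Cauchy–Schwarz, in $B_1$,
$$\chi(r,z,t)^2\le\int_{|x'|^2<1-z^2}u_z(x',z,t)^2\,dx'.\tag{2.3}$$

All estimates below may be rescaled and translated in $z$ and $t$. We write $C(\rho;z,t)$, and so on, for quantities centred at the axis point $(z,t)$.

## 3. Decay of the swirl

**Proposition 4.** There is an absolute $N_1$ such that
$$\|\Gamma\|_{L^\infty(Q_{R/4})}\le\big(1-e^{-N_1\Lambda(R)}\big)\|\Gamma\|_{L^\infty(Q_R)} .$$

We use the positive axis term and Nash's logarithmic estimate as in [4, 13]. Iteration from small exponents comes from Moser [14] and Bombieri–Giusti [15]. We work on time intervals of length $R^2/\lambda$ and begin at the exponent $1/\lambda$. This makes all constants independent of $\lambda$.

*Proof.* Take $R=1$, $\lambda=2\Lambda(1)\ge2$ and $\nu=1/\lambda$. Fix $M>\|\Gamma\|_{L^\infty(Q_1)}$ and $t_1\in(-1/2,0]$. Use the time variable $\tau=\lambda(t-t_1)\in(-1,0)$, and set
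$$h=1\pm\Gamma/M,\qquad\tilde b=\nu b,\qquad\tilde\chi=\nu\chi .$$
Then $\inf h>0$, $h\le2$, and
$$\partial_\tau h+\tilde b\cdot\nabla h=\nu\Big(\Delta-\frac2r\partial_r\Big)h .$$
For almost every $\tau$, the function $h$ is smooth in $B_1$ and equals $1$ on the axis. Conditions (a) and (b) give, respectively,
$$\int_{-1}^0\|\tilde b\|_{L^3(B_1)}^3d\tau\le1,\qquad\int_{-1}^0\|\tilde b_z\|_{L^2(B_1)}^{10}d\tau\le1 .$$

**Step 1: a bound for the drift.** Let $D=B_\rho\times I$, where $1/4\le\rho\le1$ and $I\subset(-1,0)$. Put
$$[v]_D^2=\sup_I\|v\|_{L^2(B_\rho)}^2+\|\nabla v\|_{L^2(D)}^2 .$$
We claim that
$$\iint_D(1+\tilde\chi^2)v^2\le N\|v\|_{L^2(D)}^{1/6}[v]_D^{11/6}.\tag{3.1}$$

In case (a), (2.2) and Sobolev's inequality give $\|\tilde\chi\|_{12}\le N\|\tilde b\|_3$. Hence
$$\int\tilde\chi^2v^2\le N\|\tilde b\|_3^2\|v\|_2^{3/2}\|v\|_{H^1}^{1/2}.$$
Hölder's inequality in time, with exponents $3/2,12,4$, bounds the time integral by $N\|v\|_{L^2(D)}^{1/6}[v]_D^{11/6}$.

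In case (b), (2.3) and the trace inequality on horizontal planes give
$$\int\tilde\chi^2v^2\le N\|\tilde b_z\|_2^2\|v\|_2\|v\|_{H^1}.$$
Exponents $5,10/3,2$ give the bound $N\|v\|_{L^2(D)}^{3/5}[v]_D^{7/5}$.

Since $\|v\|_{L^2(D)}\le[v]_D$, (3.1) follows in both cases. In particular, $\iint\tilde\chi^2\le N$.

**Step 2: a renormalized identity.** Let $G=\Phi(h)$ with $\Phi$ smooth on $(0,2]$, and let $\varphi\in C_c^\infty(B_1)$ be radial. For almost every $\tau$ and every real $k$,
$$\begin{aligned}\frac d{d\tau}\int G\varphi+\nu\int\Phi''(h)|\nabla h|^2\varphi={}&4\pi\nu(\Phi(1)-k)\int\varphi(0,z)\,dz\\&+\nu\int(G-k)\frac2r\partial_r\varphi+\mathcal R,\end{aligned}\tag{3.2}$$
where
$$|\mathcal R|\le\int(1+|\tilde\chi|)|\nabla G||\nabla\varphi| .$$

To justify this, test the equation for $G$ with $\varphi\,\xi(r/\delta)$, where $\xi=0$ on $[0,1]$ and $\xi=1$ on $[2,\infty)$. By (2.1), $|\nabla G|/r\in L^2$, so we may let $\delta\to0$. This also shows that $\int G\varphi$ is absolutely continuous. Now integrate $-\int\frac2r\partial_r(G-k)\varphi$ by parts in $r$, and use
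$$\int G\,b\cdot\nabla\varphi=\int\Psi\cdot(\nabla G\times\nabla\varphi).$$

**Step 3: reverse Hölder inequalities.** Put $F=1+\nu\log(2/h)\ge1$. For $q\ge1$ and $1/4\le\rho\le1/2$, consider two cases:
$$\begin{aligned}(+)\quad&G=v^2=h^{q\nu},\quad q\nu\le\tfrac12,&&D_\rho^+=B_\rho\times(-1,-1+\rho);\\(-)\quad&G=v^2=F^q,&&D_\rho^-=B_\rho\times(-\rho,0).\end{aligned}$$
Direct differentiation gives
$$\begin{aligned}(+)\quad&-\nu\Phi''(h)|\nabla h|^2\ge\tfrac2q|\nabla v|^2,&&\Phi(1)=1;\\(-)\quad&\phantom{-}\nu\Phi''(h)|\nabla h|^2\ge\tfrac4q|\nabla v|^2,&&\Phi(1)\le2^q .\end{aligned}$$

Let $\rho<\rho'\le1/2$ and $\delta=\rho'-\rho$. Let $\zeta$ be a radial cutoff between $B_\rho$ and $B_{\rho'}$. Take $\varphi=\zeta^2$ and $k=0$ in (3.2). With $\mathcal I=Nq\delta^{-2}\int_{B_{\rho'}}(1+\tilde\chi^2)v^2$, Young's inequality gives
$$\begin{aligned}(+)\quad&-\frac d{d\tau}\int v^2\zeta^2+\frac1q\int|\nabla v|^2\zeta^2+2\pi\nu\le\mathcal I,\\(-)\quad&\phantom{-}\frac d{d\tau}\int v^2\zeta^2+\frac1q\int|\nabla v|^2\zeta^2\le\mathcal I+N2^q .\end{aligned}$$

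Multiply by a time cutoff that vanishes at the top of $D_{\rho'}^+$ in the first case and at the bottom of $D_{\rho'}^-$ in the second. Integrate, and apply (3.1), Young's inequality and the absorption lemma. This yields
$$[v]_{D_\rho^+}^2+\nu\le N(q/\delta)^{24}\|v\|_{L^2(D_{\rho'}^+)}^2\qquad\text{in case }(+),\tag{3.3}$$
$$[v]_{D_\rho^-}^2\le N(q/\delta)^{24}\big(\|v\|_{L^2(D_{\rho'}^-)}^2+2^q\big)\qquad\text{in case }(-).\tag{3.4}$$

Since $\|v\|_{L^{10/3}(D)}\le N[v]_D$, each estimate raises the exponent from $q$ to $5q/3$. Take $q_j=(5/3)^j$ and $\rho_j=\frac14+2^{-j-2}$. The product
$$\prod_{j\ge0}\big(N(2^{j+3}q_j)^{24}\big)^{1/q_j}$$
converges. Iterating (3.4), for the quantities $\max\{2,\|F\|_{L^{q_j}(D^-_{\rho_j})}\}$, gives
$$\|F\|_{L^\infty(D_{1/4}^-)}\le N\max\{2,\|F\|_{L^1(D_{1/2}^-)}\}.\tag{3.5}$$

Let $n\ge0$ be the largest index with $q_n\le\lambda/2$. Iterate (3.3) up to $q_n$, using the term $\nu$ on its left side at the last step. Since $q_n>3\lambda/10$,
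$$c\le\nu^{1/q_n}\le N\|h^\nu\|_{L^1(D_{1/2}^+)} .$$
As $h^\nu\le2$, there is an absolute $N_2$ such that
$$\big|\{F\le N_2\}\cap D_{1/2}^+\big|\ge c.\tag{3.6}$$

**Step 4: the logarithmic estimate.** Fix a radially nonincreasing cutoff $\zeta\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$. Let $\bar F(\tau)$ be the mean of $F$ with weight $\zeta^2$. The weighted Poincaré inequality [14] states that
$$\int(F-\bar F)^2\zeta^2\le N\int|\nabla F|^2\zeta^2 .$$

Apply (3.2) with $G=F$, $\varphi=\zeta^2$ and $k=\bar F$. Here $\nu\Phi''(h)|\nabla h|^2=|\nabla F|^2$. The axis term is at most $N$, and the next term is at most $N\|(F-\bar F)\zeta\|_2$. Therefore
$$\frac d{d\tau}\int F\zeta^2+\frac12\int|\nabla F|^2\zeta^2\le N\int_{B_1}(1+\tilde\chi^2).$$
Let $m(\tau)=|\{x\in B_{1/2}:F\le N_2\}|$. Using the Poincaré inequality again,
$$\bar F'+c\,m\,(\bar F-N_2)_+^2\le a(\tau),\qquad a\ge0,\qquad\int_{-1}^0a\le N .$$

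The function $y=\bar F-N_2-\int_{-1}^\tau a$ satisfies $y'\le-c\,m\,y_+^2$. In particular it is nonincreasing. If $y(-1/2)>0$, integrating $(1/y)'\ge cm$ and using (3.6) gives $y(-1/2)\le N$. Thus $\bar F\le N$ on $(-1/2,0)$.

Now (3.5) gives $F\le N$, and hence $h\ge e^{-N\lambda}$, on $D_{1/4}^-$. Vary $t_1$ and the sign, and let $M\downarrow\|\Gamma\|_{L^\infty(Q_1)}$. ∎

## 4. Estimates without the pressure

The next lemma is a version of Wolf's Caccioppoli inequality [16]. We prove it using Kwon's decomposition [17]. In this section $m$ denotes an absolute exponent that may increase from line to line.

Let $1/2\le\rho<\rho'\le1$ and $\delta=\rho'-\rho$. Choose a standard radial cutoff $\zeta\in C_c^\infty(B_{\rho'})$ equal to $1$ on $B_{\rho+2\delta/3}$. Define
$$Tg=\operatorname{curl}(-\Delta)^{-1}(\zeta\operatorname{curl}g).$$
Equivalently,
$$Tg=\zeta g+\nabla(-\Delta)^{-1}\operatorname{div}(\zeta g)-\operatorname{curl}(-\Delta)^{-1}(\nabla\zeta\times g).\tag{4.1}$$
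If $\operatorname{div}g=0$, then $g-Tg$ is harmonic in $B'=B_{\rho+\delta/3}$, and
$$\|g-Tg\|_{C^2(B')}\le N\delta^{-m}\|g\|_{L^1(B_{\rho'})}.\tag{4.2}$$

**Lemma 5.** We have
$$\operatorname*{ess\,sup}_{-\rho^2<t<0}\int_{B_\rho}|Tu|^2+\int_{Q_\rho}|\nabla u|^2\le N\delta^{-m}\Big(1+\int_{Q_{\rho'}}|u|^3\Big).$$

*Proof.* Put $w=Tu$, $H=u-w$ and $\pi=(-\Delta)^{-1}\partial_i\partial_j(\zeta u_iu_j)$. Apply $T$ to the Navier–Stokes equations. It annihilates $\nabla p$. Terms supported on $\operatorname{supp}\nabla\zeta$ act on $B'$ through smooth kernels. Hence (4.1) gives, in $B'$,
$$\partial_tw-\Delta w+u\cdot\nabla u+\nabla\pi=f,\qquad\|f\|_{L^\infty(B')}\le N\delta^{-m}\big(\|u\|_1+\|u\|_2^2\big).$$
Here norms of $u$ are taken over $B_{\rho'}$.

It follows that $\partial_tH=-\nabla(p-\pi)-f$, where $p-\pi$ is harmonic in $B'$. So $\partial_tH$ is $L^{3/2}$ in time and locally smooth in space. We may therefore compute $\partial_t(u\cdot H)$ and $\partial_t|H|^2$ by the product rule. Combining these identities with the local energy inequality for $u$ gives, in distributions,
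$$(\partial_t-\Delta)\frac{|w|^2}2+|\nabla w|^2+\operatorname{div}\Big(u\frac{|w|^2}2+\pi w\Big)\le(f-u\cdot\nabla H)\cdot w .$$
Test with a cutoff that equals $1$ on $Q_\rho$ and vanishes near the parabolic boundary of $B'\times(-\rho'^2,0)$. The claim follows from (4.2) and the bounds $\|w\|_{L^3(B')}\le N\delta^{-m}\|u\|_3$ and $\|\pi\|_{3/2}\le N\|u\|_3^2$. ∎

**Lemma 6.** Let $M=\|\Gamma\|_{L^\infty(Q_R)}$.

1. If $M\le1$, then $C(R/2)\le N\Lambda(R)^{10}$.
2. For an absolute $\sigma\in(0,1/2)$,
$$C(\sigma R)\le\tfrac12C(R)+N\big(1+M^6+E_\theta(R)^2\big).$$

*Proof.* Take $R=1$ and put $Y(\rho)=1+\int_{Q_\rho}|u|^3$. By (2.1) and Lemma 5,
$$\int_{Q_\rho}|u_\theta|^3\le M^{3/2}\int_{Q_\rho}|\nabla u|^{3/2}\le N\delta^{-m}M^{3/2}Y(\rho')^{3/4}.\tag{4.3}$$

*Part 1.* Let $\lambda=2\Lambda(1)$. In case (a), $\int_{Q_1}|b|^3\le\lambda^2$.

In case (b), let $\rho''=(\rho+\rho')/2$ and $\Xi=\eta\Psi$, where $\eta$ is a cutoff between $B_\rho$ and $B_{\rho''}$. By (2.2),
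$$X:=\|\Xi\|_2+\|\nabla'\Xi\|_2\le N\delta^{-1}\|u_z\|_{L^2(B_1)},$$
$$Z:=\|\nabla^2\Xi\|_2=\|\Delta\Xi\|_2\le N\delta^{-2}\|u\|_{H^1(B_{\rho''})} .$$
The Gagliardo–Nirenberg and multiplicative Sobolev inequalities give
$$\|\nabla\Xi\|_3^2\le N\|\Xi\|_6Z,\qquad\|\Xi\|_6\le NX^{2/3}\|\partial_z\Xi\|_2^{1/3},\qquad\|\partial_z\Xi\|_2^2\le XZ .$$
Hence $\int_{B_\rho}|b|^3\le NX^{5/4}Z^{7/4}$. Condition (b) implies $\int_{-1}^0\|u_z\|_2^{10}dt\le2\lambda^{10}$. Hölder's inequality and Lemma 5 now give
$$\int_{Q_\rho}|b|^3\le N\delta^{-m}\lambda^{5/4}Y(\rho')^{7/8}.$$

In either case, (4.3) and Young's inequality yield $Y(\rho)\le\frac12Y(\rho')+N\delta^{-m}\lambda^{10}$. Apply the absorption lemma.

*Part 2.* Take $\rho=1/2$ and $\rho'=1$. Since $T$ commutes with rotations and reflections, $Tb$ is the meridional part of $Tu$. Thus $|Tb|\le|Tu|$. Also $\|Tb\|_6\le N\|\omega_\theta\|_{L^2(B_1)}$. On $B_{1/2}$ we have $\|g\|_3^3\le N\|g\|_2\|g\|_6^2$, so Lemma 5 gives
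$$\int_{Q_{1/2}}|Tb|^3\le NY(1)^{1/2}E_\theta(1).$$
By (4.2), $\int_{Q_\sigma}|b-Tb|^3\le N\sigma^3C(1)$. Together with (4.3), these bounds give
$$C(\sigma)\le N\sigma C(1)+N\sigma^{-2}\Big(Y(1)^{1/2}E_\theta(1)+M^{3/2}Y(1)^{3/4}\Big).$$
Fix $\sigma$ with $N\sigma\le1/4$ and apply Young's inequality. ∎

## 5. Small swirl at one scale

**Proposition 7.** There is an absolute $N_3$ such that the origin is regular whenever, for some $0<R\le1$,
$$\|\Gamma\|_{L^\infty(Q_R)}\le\exp\big(-N_3(1+C(R))\big).$$

The thresholds in [5, Theorem C] and [6] depend more mildly on the velocity, but they involve the pressure, which we cannot control along sparse scales.

We use the energy method for $(\omega_r/r,\omega_\theta/r)$ from [18, 19] and Wei's logarithmic Hardy inequality [20]. Lei and Ren [5] localize this method between slabs on which the velocity is quantitatively bounded. We need only two planes near which $\Gamma$ decays.

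*Proof.* Take $R=1$, $K=1+C(1)$ and $\varepsilon=e^{-N_3K}$. The constants $N$ below do not depend on $N_3$. Put $n(t)=\|u(t)\|_{H^1(B_{3/4})}$. Lemma 5 gives
$$\int_{-9/16}^0n^2\,dt\le NK.\tag{5.1}$$

**Step 1: choice of the boundary.** Let $e=|\nabla u|^2\mathbf 1_{Q_{3/4}}$. Apply the weak $(1,1)$ maximal inequality to its marginals in $z$ and in $t$. Using also (F1), choose
$$z_-\in(-\tfrac14,-\tfrac18),\qquad z_+\in(\tfrac18,\tfrac14),\qquad t_0\in(-\tfrac14,-\tfrac18)$$
so that no singular point has $z=z_\pm$ or $t=t_0$, and
$$\int_{|z-z_\pm|<\rho}e+\int_{|t-t_0|<\rho}e\le NK\rho\qquad\text{for all }\rho>0 .$$

On $P=[z_-,z_+]\times[t_0,0]$ define
$$d(z,t)=\min\{z-z_-,\ z_+-z,\ t-t_0\}\le\tfrac14 .$$
For $(z,t)\in P$ and $d(z,t)<\rho\le1/2$, our choice gives $E(\rho;z,t)\le NK$. Also $C(1/2;z,t)\le4K$. Iterating Lemma 6(2) gives $C(\rho;z,t)\le NK^2$ throughout this range, and hence $\Lambda(\rho;z,t)\le NK$.

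Iterate Proposition 4 down to the scale $r+d$. For some $\beta=e^{-NK}$ we obtain
$$|\Gamma(r,z,t)|\le N\varepsilon\,(r+d(z,t))^\beta\qquad\big(0<r\le\tfrac14,\ (z,t)\in P\big).\tag{5.2}$$

Suppose that the origin is singular. By (F1), there is a singular axis point $(z_*,t_*)\in P$ with least time. It satisfies $z_-<z_*<z_+$ and $t_*>t_0$. For $t_0\le t<t_*$, the solution is spatially smooth on $\{r\le1/4,\ z_-\le z\le z_+\}$.

**Step 2: a Hardy inequality.** Put $J=\omega_r/r=-\partial_zV$, $\Omega=\omega_\theta/r$ and $U=(J,\Omega)$. Let $\eta(r)$ be a cutoff equal to $1$ for $r\le1/8$ and to $0$ for $r\ge1/4$. Define
$$\phi=(z-z_-)_+(z_+-z)_+(t-t_0)\,\eta(r),$$
$$\mathcal Y(t)=\|\phi^4U\|_2^2,\qquad\mathcal D(t)=\|\nabla(\phi^4U)\|_2^2 .$$
Then $0\le\phi\le1$, $|\partial_r\phi|\le Nr$, and $\phi\ge d^3$ for $r\le1/8$.

Let $j(r,t)=\|\phi^4J(r,\cdot,t)\|_{L^2(dz)}$, so that $\int j^2r\,dr\le\mathcal Y$. With $\gamma=\beta/24$, we claim
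$$|V(r,z,t)|\le N\varepsilon r^{\gamma-2}+r^{-1/2}j(r,t)\tag{5.3}$$
for $0<r\le1/4$, $z_-\le z\le z_+$ and $t_0\le t<t_*$.

Put $\rho=r^{1/24}$. If $d(z,t)\le\rho$, then (5.3) follows from (5.2). Otherwise $r<1/8$. In that case apply (5.2) at $z'=z_-+\rho$ and integrate $\partial_zV=-J$ from $z'$ to $z$. On this segment $\phi^4\ge\rho^{12}=r^{1/2}$, which proves (5.3).

Suppose that $\mathcal Y(t)\le\varepsilon^{-2}$. Use (5.3) for $r<\varepsilon^8$ and $|V|\le\varepsilon r^{-2}$ for larger $r$. If $N_3$ is large, then
$$\int_0^{1/4}|V|\log\frac1r\;r\,dr\le N\big(\varepsilon\gamma^{-2}+\varepsilon^2\mathcal Y^{1/2}+\varepsilon\log^2\varepsilon\big)\le\varepsilon^{1/2}.$$
If $f$ vanishes for $r\ge1/4$, then $|f(r)|^2\le\log(1/r)\int|\partial_sf|^2s\,ds$ along each horizontal ray. Hence
$$\int|V||f|^2\le\varepsilon^{1/2}\int|\nabla f|^2\tag{5.4}$$
for every Lipschitz $f$ supported in $\{r\le1/4,\ z_-\le z\le z_+\}$.

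**Step 3: lower-order terms.** Put $S=\mathcal D^{1/2}+n$. Integration by parts using $\operatorname{div}(x',0)=2$, together with $\|rU\|_{L^2(B_{3/4})}\le2n$, gives
$$\|\phi^2U\|_2^2=-\int r\phi^4\,U\cdot\partial_rU-\frac12\int r|U|^2\partial_r\phi^4\le Nn\big(\|\phi^4\nabla U\|_2+n\big).$$
Since $\|\phi^4\nabla U\|_2\le\mathcal D^{1/2}+N\|\phi^2U\|_2$, we obtain
$$\|\phi^4\nabla U\|_2\le NS,\qquad\|\phi^2U\|_2^2\le NnS.\tag{5.5}$$

Write $\Delta_5=\Delta+\frac2r\partial_r$. The axisymmetric equations give the standard identities (see [6, 18])
$$\begin{aligned}(\partial_t+b\cdot\nabla-\Delta_5)J&=\operatorname{curl}(u_\theta e_\theta)\cdot\nabla W,\\(\partial_t+b\cdot\nabla-\Delta_5)\Omega&=-2VJ,\\\Delta_5W&=\partial_z\Omega .\end{aligned}\tag{5.6}$$

For axisymmetric $f\in C_c^2(\mathbb R^3)$,
$$\int\Delta f\,\frac{\partial_rf}r=\int\Big|\frac{\partial_rf}r\Big|^2+\pi\int|\partial_zf(0,z)|^2dz\ge0 .$$
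Hence $\|\nabla^2f\|_2\le\|\Delta_5f\|_2$. Taking $f=\phi^4W$ gives
$$\|\phi^4\nabla^2W\|_2\le\|\phi^4\partial_z\Omega\|_2+N\|\phi^3\nabla W\|_2+Nn .$$
Integration by parts also gives
$$\|\phi^3\nabla W\|_2^2\le Nn\big(\|\phi^4\nabla^2W\|_2+\|\phi^3\nabla W\|_2\big).$$
Combining these two bounds with (5.5),
$$\|\nabla(\phi^4\nabla W)\|_2\le NS.\tag{5.7}$$

**Step 4: the energy estimate.** Test the first two equations of (5.6) with $\phi^8J$ and $\phi^8\Omega$. The axis terms have the favourable sign. Integrating the curl by parts, we get
$$\frac12\mathcal Y'+\mathcal D\le N\int\phi^6|U|^2+N\int|b|\phi^7|U|^2+\int|V||\phi^4U|^2+\int|u_\theta||\nabla W||\nabla(\phi^8J)| .$$

The first term is at most $NnS$ by (5.5). By Hölder's inequality, the second is at most
$$N\|b\|_{L^6(B_{3/4})}\|\phi^4U\|_2\|\phi^4U\|_6^{1/2}\|\phi^2U\|_2^{1/2}\le Nn^{5/4}\mathcal Y^{1/2}S^{3/4}.$$
While $\mathcal Y\le\varepsilon^{-2}$, (5.4) bounds the third term by $\varepsilon^{1/2}\mathcal D$. Since $u_\theta^2\le\varepsilon|V|$, estimates (5.4), (5.5) and (5.7) bound the fourth by
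$$N\|u_\theta\phi^4\nabla W\|_2\,S\le N\varepsilon^{3/4}S^2 .$$

For large $N_3$, Young's inequality therefore gives
$$\mathcal Y'\le Nn^2(1+\mathcal Y)^{4/5}\qquad\text{as long as }\mathcal Y\le\varepsilon^{-2}.$$
Since $\mathcal Y(t_0)=0$, (5.1) gives $\mathcal Y\le NK^5$. For large $N_3$ this is strictly less than $\varepsilon^{-2}$. By continuity, the bound holds on all of $[t_0,t_*)$.

**Step 5: conclusion.** In a backward cylinder about $(z_*,t_*)$, the weight $\phi$ is bounded below, so $\omega_\theta\in L^\infty_tL^2_x$ there. The interior div–curl estimate gives $b\in L^\infty_tL^6_x$ in a smaller cylinder. By (5.3),
$$|u_\theta|\le Nr^{\gamma-1}+r^{1/2}j .$$
Hence $A(\rho;z_*,t_*)=O(\rho+\rho^{2\gamma})\to0$. By (F3) the point $(z_*,t_*)$ is regular, a contradiction. ∎

## 6. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* For $k\ge0$ put
$$R_k=4^{-k},\qquad\lambda_k=\Lambda(R_k),\qquad a_k=e^{-N_1\lambda_k},\qquad s_k=-\log\|\Gamma\|_{L^\infty(Q_{R_k})} .$$
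Each $s_k$ is finite, by (F2) and Proposition 7. Proposition 4 gives
$$s_{k+1}-s_k\ge a_k.\tag{6.1}$$
Since the origin is singular, the hypothesis of Proposition 7 fails at $R_k/2$. If $s_k\ge0$, Lemma 6(1) then gives
$$s_k\le N_3\big(1+C(R_k/2)\big)\le N\lambda_k^{10}.\tag{6.2}$$

For an integer $i$, let $I_i=\{k:i\le s_k<i+1\}$. By (6.1) and $a_k\le1$, we have $\sum_{k\in I_i}a_k\le2$. If $i\ge0$, (6.2) gives $a_k\le e^{-ci^{1/10}}$ on $I_i$. At most $1+\log_+\|\Gamma\|_{L^\infty(Q_1)}$ of the sets with $i<0$ are nonempty. Thus
$$\sum_ka_k^2\le2+2\log_+\|\Gamma\|_{L^\infty(Q_1)}+2\sum_{i\ge0}e^{-ci^{1/10}}\le N\log\big(2+\|\Gamma\|_{L^\infty(Q_1)}\big).$$

Since $R\Lambda(R)$ is nondecreasing, $\Lambda(R)\ge\lambda_{k+1}/4$ on $[R_{k+1},R_k]$. Therefore
$$\int_0^1e^{-8N_1\Lambda(R)}\frac{dR}R\le(\log4)\sum_ka_k^2 ,$$
and the theorem follows. ∎

*Proof of Corollary 2.*

1. The preceding proof shows that $\lambda_k\to\infty$, and hence $\Lambda(R)\to\infty$. Apply (1.2).

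2. Choose $c_0$ with $N_0\sqrt{c_0}\le1/2$. At an exceptional radius $R>\rho$, (1.2) gives $\Lambda(R)\le1+\sqrt{c_0}\,L(\rho)$. So $e^{-N_0\Lambda(R)}\ge c(\log(1/\rho))^{-1/2}$. Apply Theorem 1.

3. Suppose that $E_\theta(R)\le\epsilon L(R)$ for all small $R$. Iterating Lemma 6(2), and using that $L$ increases as $R$ decreases, gives $C(R)\le N\epsilon^2L(R)^2+O(1)$. For a small absolute $\epsilon$ this contradicts part 2.

4. Suppose that $\|u_z(t)\|_{L^{3,\infty}(B_1)}\le\epsilon\log\log(1/|t|)$ for almost all small $|t|$. We have $R^{-1}\int_{B_R}u_z^2\le N\|u_z\|_{L^{3,\infty}}^2$. For small $R$ and $1\le\lambda\le L(R)$, the left side of (b) is therefore at most
$$\frac{N\epsilon^{10}}{R^2}\int_0^{R^2/\lambda}\Big(\log\log\frac1s\Big)^{10}ds\le\frac{(N\epsilon L(R))^{10}}\lambda .$$
For a small absolute $\epsilon$, it follows that $\Lambda(R)\le N\epsilon L(R)\le L(R)/N_0$ for all small $R$. The integral in Theorem 1 then diverges, a contradiction.

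Decrease $c_0$ so that it serves in parts 2–4. ∎

## 7. Proof of Theorem 3

We carry a ring of swirl into the origin faster than it diffuses. Loss of continuity under supercritical drifts was studied in a similar spirit in [21].

Use cylindrical coordinates in an auxiliary variable $y$, and put $\varrho^2=(r-1)^2+z^2$. Cutting off the stream function $z/r$ gives a smooth divergence-free meridional field $\mathsf B$, supported in $\{\varrho\le3/4\}$, with $\mathsf B=-e_r/r$ on $\{\varrho\le1/2\}$. For $s\ge12$ set
$$\ell=e^{-s},\qquad\lambda(s)=32\log s,\qquad t(s)=-\int_s^\infty\frac{e^{-2s'}}{\lambda(s')}\,ds',\qquad b(x,t)=\frac\lambda\ell\,\mathsf B\Big(\frac x\ell\Big).$$
Then $dt=\ell^2\lambda^{-1}ds$, and
$$\|b\|_2^2\le N\lambda^2\ell,\qquad\|b\|_3\le N\lambda,\qquad\|\nabla b\|_2^2\le N\lambda^2/\ell .$$
The support of $b$ meets $B_R$ only when $\ell\le4R$. The asserted bounds on $A$, $C$, $E$ and $\|b\|_3$ follow.

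At $t_0=t(12)$ choose smooth axisymmetric data $0\le\Gamma\le1$, compactly supported off the axis and equal to $1$ where $y=x/\ell$ satisfies $\varrho\le1/2$. Solve (1.3) by writing $\Gamma=r^2V$. The equation for $V$ is a linear parabolic equation in $\mathbb R^5$ with smooth coefficients for $t<0$. Thus $\Gamma$ is smooth and vanishes on the axis. The maximum principle gives $0\le\Gamma\le1$.

In the variables $(y,s)$, equation (1.3) becomes $\mathcal P\Gamma=0$, where
$$\mathcal P=\partial_s+(\mathsf B+y)\cdot\nabla-\lambda^{-1}\Delta_*,\qquad\Delta_*=\partial_r^2-r^{-1}\partial_r+\partial_z^2 .$$
On $\{\varrho\le1/2\}$,
$$(\mathsf B+y)\cdot\nabla\varrho^2\ge2\varrho^2,\qquad|\nabla\varrho^2|^2=4\varrho^2,\qquad\Delta_*\varrho^2\le6 .$$
Put $g=\exp\big(\frac\lambda4(\varrho^2-\frac14)\big)$. Since $0<\lambda'\le8$, and $e^\xi(\xi-2)\ge-3$ for all real $\xi$,
$$\mathcal Pg\ge\Big(\frac{\lambda\varrho^2}4-2\Big)g\ge-3e^{-\lambda/16}=-\frac3{s^2}.$$

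Hence $1-g-3(\frac1{12}-\frac1s)$ is a subsolution in $\{\varrho<1/2\}$. It is nonpositive on $\{\varrho=1/2\}$ and at most $1$ initially. By comparison, at the points $|x'|=\ell$, $z=0$, $t=t(s)$,
$$\Gamma\ge1-s^{-2}-\tfrac14\ge\tfrac12 .$$
These points converge to the space-time origin. ∎
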